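\documentclass[aps,prl,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\Reals}{{\mathbb R}}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\rank}{\mathop{\rm rank}\nolimits}
\newcommand{\Jvec}{{\bf J}}
\newcommand{\Avec}{{\bf A}}

\begin{document}

\title{Maslov indices of arbitrary curves, double Poisson brackets,
and the limits of singular differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the Maslov index of a curve on a Lagrangian manifold
$H_j={\rm const}$, in the representation of commuting observables $x_i$, is
determined by the brackets $\{x_i,H_j\}$ and $\{x_i,\{x_j,H_k\}\}$ along the
curve. Nothing is assumed about the caustics or about how the curve meets
them. At a crossing of finite order the index is a sum of signatures of
explicit matrices of iterated brackets, whose depth cannot be reduced. A
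singular form built from brackets gives the index of every curve that meets
only caustics of corank one. In two or more degrees of freedom we prove that
no such form works for all curves. The corank-two caustics of the $9j$-symbol
serve as an example.
\end{abstract}

\maketitle

\emph{Introduction.}---A semiclassical wave function is a sum over the
branches of a Lagrangian manifold. The relative phases of the branches contain
integers, the Maslov indices, which record passages through caustics
\cite{MaslovFedoriuk,Arnold}. These integers enter quantization rules, trace
formulas \cite{Gutzwiller}, and the asymptotics of spin networks
\cite{PonzanoRegge,HaggardLittlejohn}. In angular momentum theory the natural
observables have simple Poisson brackets while their conjugate angles do not,
so one would like to find the index without the conjugate variables.

Esterlis, Haggard, Hedeman and Littlejohn \cite{EHHL} did this for generic
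caustics. With $E_{ij}=\{x_i,H_j\}$, they showed that a crossing contributes
$m=\sgn u^T\dot Ev$, where $u$ and $v$ are left and right null vectors of $E$.
The kernel of $E$ must be one-dimensional and the crossing transversal. The
relative sign of $u$ and $v$ is found from the relation
$\sum v_i\,dH_i=-\sum u_i\,dx_i$ between differentials.

In this paper we remove both restrictions, as well as the need for that
relation. The index of every curve is determined by $E$ and by one further
matrix $B$ of double brackets (Result~1). At crossings of finite order, and
everywhere for analytic systems, it is given by a finite algebraic formula
(Result~2). Neither $B$ nor the highest brackets in this formula can be
omitted.

Degenerate crossings have a substantial literature. The crossing form of
Robbin and Salamon \cite{RobbinSalamon} handles any corank when it is
nondegenerate. Giamb\`o, Piccione and Portaluri \cite{GPP}, following Farber
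and Levine \cite{FarberLevine}, treat isolated crossings of analytic paths by
partial signatures; see also \cite{BJP,CurranMarangell}. Formulas valid for
all paths are given by Elyseeva, \v Sepitka and \v Simon Hilscher \cite{ESS}
and by Cappell and Miller \cite{CappellMiller}. These general methods take as
input the whole tangent Lagrangian plane, including its momentum components.
We know of two cases in which $E$ and $B$ were known to suffice. At a regular
crossing the crossing form is a restriction of $B=\partial^2H/\partial p^2$
\cite{Duistermaat,RobbinSalamon}, a fact used in anisotropic ray theory
\cite{Bakker}. When $B\ge0$ the index counts changes in the rank of $E$
\cite{ESS}. Our results require neither regularity nor positivity.

Reference~\cite{EHHL} also expresses the index as the integral of a singular
differential form, which involves the momenta and applies at caustics of
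corank one. We give a version made of brackets of the $x_i$ and $H_j$ alone,
valid for any kind of contact with such caustics (Result~3). It is natural to
expect an extension to all caustics. We prove that none exists (Result~4).

The phase space is any symplectic manifold of dimension $2n$. The
representation is specified by smooth functions $x_1,\ldots,x_n$ with
$\{x_i,x_j\}=0$, and the Lagrangian manifold $L$ by $H_j=h_j$,
$j=1,\ldots,n$. Each list has independent differentials at the points
considered. The brackets $\{H_j,H_k\}$ vanish on $L$ but need not vanish
elsewhere. The vector fields $X_k=\{\,\cdot\,,H_k\}$ span the tangent spaces
of $L$, so a $C^1$ curve $\gamma$ on $L$, defined on a compact interval, has
velocity $\dot\gamma=\sum_ka_k(t)X_k$. Along $\gamma$ we put
\begin{equation}
E_{ij}=\{x_i,H_j\},\qquad B_{ij}=\sum_ka_k\{x_i,\{x_j,H_k\}\}.
\label{EB}
\end{equation}
The Jacobi identity makes $B$ symmetric. The caustic is the set $\det E=0$,
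and its corank at a point is $\dim\ker E$. We write $\sgn$ for the signature
of a symmetric matrix and $\Delta$ for a final value minus an initial one.

\medskip
\emph{Derivation and Results.}---Near any point there are momenta $p_i$
conjugate to the $x_i$; we use them only in proofs. Let $F_{ij}=\{p_i,H_j\}$.
On $L$ the matrix $F^TE$ is symmetric, because $\{H_j,H_k\}=0$, and
$\ker E\cap\ker F=0$. Hence $(F+iE)^*(F+iE)=F^TF+E^TE$ is positive definite,
and the polynomial $\det(F+\kappa E)$ is not identically zero. After a
replacement $p\to p+\kappa x$ we may therefore assume that $F$ is invertible
near the given point. On an arc where this holds, the Maslov index is
\begin{equation}
m=\tfrac12\Delta\sgn T,\qquad T=EF^{-1}=T^T,
\label{mdef}
\end{equation}
and for a longer curve it is the sum over such arcs. This is the convention of
\cite{EHHL}. The sum is independent of the choices made, and up to an overall
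sign convention it is the index of \cite{RobbinSalamon}. It may be a
half-integer if an endpoint lies on the caustic.

We first find how $E$ evolves. The Jacobi identity gives
\[
\{E_{ij},H_k\}=\{\{x_i,H_k\},H_j\}+\{x_i,\{H_j,H_k\}\}.
\]
In the first term we use
$\{f,H_j\}=\sum_l\big(\{x_l,f\}F_{lj}+(\partial f/\partial x_l)E_{lj}\big)$.
In the second we write $\{H_j,H_k\}=\sum_lc^l_{jk}(H_l-h_l)$ locally, so that
this term equals $\sum_lE_{il}c^l_{jk}$ on $L$. Let $\langle Y\rangle$ denote
any matrix of the form $PY+YQ$, where $P(t)$ and $Q(t)$ are integrable.
Multiplying by $a_k$ and summing, we obtain
\begin{equation}
\dot E=BF+\langle E\rangle,\qquad \dot T=B+\langle T\rangle .
\label{evolve}
\end{equation}
The second equation follows from the first. In both, the coefficients are
continuous, and they are smooth if $\gamma$ is.

Now we discard $F$ and keep only the equations that it satisfies:
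\begin{equation}
G^TE=E^TG,\qquad \dot E=BG+PE+EQ\quad\hbox{(a.e.)}.
\label{system}
\end{equation}
The unknowns are an absolutely continuous matrix $G$ and integrable matrices
$P$ and $Q$. This is a linear system whose coefficients involve only $E$ and
$B$. It has a solution along all of $\gamma$, since the local matrices $F$,
with their $P$ and $Q$, can be joined by a partition of unity in $t$. A general
solution need not resemble $F$, and may even share null vectors with $E$. We
shall show that it nevertheless computes the index.

Let $G$ be any solution. Fix $t_0$, work near $t_0$ with $F$ invertible, and
set $\Psi=GF^{-1}$. The matrix $\Psi^TT=F^{-T}(G^TE)F^{-1}$ is symmetric, so
$T\Psi=\Psi^TT$. In particular, right multiplication by $\Psi-1$ preserves the
class $\langle T\rangle$. Subtracting (\ref{evolve}) from (\ref{system}) gives
$B(\Psi-1)=\langle T\rangle$. Eliminating $B$ by (\ref{evolve}), we have
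\begin{equation}
T\Psi=\Psi^TT,\qquad \dot T(\Psi-1)=\langle T\rangle .
\label{key}
\end{equation}
Both relations survive a change of frame $T\to R^TTR$, $\Psi\to R^{-1}\Psi R$
with $R(t)$ invertible and absolutely continuous, because the terms containing
$\dot R$ belong to $\langle R^TTR\rangle$. Such a change preserves the ranks
and signatures of $T$ and $\Psi^TT$.

Choose a circle of radius less than $1$ about the point $1$ in the complex
plane, such that no other eigenvalue of $\Psi(t_0)$ lies on or inside it. For
$t$ near $t_0$, the spectral projector $\Pi(t)$ of $\Psi(t)$ for the interior
of the circle is real and absolutely continuous. Take
\[
R(t)=\big[\Pi(t)\Pi(t_0)+(1-\Pi(t))(1-\Pi(t_0))\big]R_0,
\]
where the columns of $R_0$ are a basis of the range of $\Pi(t_0)$ followed by
a basis of its kernel. In this frame $\Psi=\Psi_1\oplus\Psi_2$, with the
spectrum of $\Psi_1$ inside the circle and that of $\Psi_2$ outside. Either
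block may be absent. The off-diagonal block of $T$ obeys
$T_{12}\Psi_2=\Psi_1^TT_{12}$. Since the spectra are disjoint, $T_{12}=0$, and
so $T=T_1\oplus T_2$.

On the first block, $1-s+s\Psi_1$ is invertible for $0\le s\le1$. The
symmetric matrices $(1-s+s\Psi_1)^TT_1$ thus have a rank independent of $s$.
A continuous family of symmetric matrices of constant rank has constant
signature, so $\Psi_1^TT_1$ and $T_1$ have the same rank and signature.

On the second block, (\ref{key}) reads $\dot T_2(\Psi_2-1)=\langle T_2\rangle$.
Here $\Psi_2-1$ is invertible, and
$T_2(\Psi_2-1)^{-1}=(\Psi_2^T-1)^{-1}T_2$. Therefore
$\dot T_2=P_2T_2+T_2Q_2$ with integrable coefficients. By uniqueness for
linear differential equations,
\[
T_2(t)=U(t)\,T_2(t_0)\,V(t),\qquad
\dot U=P_2U,\quad \dot V=VQ_2,\quad U(t_0)=V(t_0)=1 .
\]
Since $U$ and $V$ are invertible, $T_2$ has constant rank and hence constant
signature. In other words, the block on which $G$ differs essentially from $F$
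contributes nothing to the index.

Suppose now that $\rank G^TE=\rank E$ at $t_0$. Then
$\rank\Psi_2^TT_2=\rank T_2$ at $t_0$. Nearby, the left side cannot decrease
and cannot exceed the constant right side. So $\Psi_2^TT_2$ also has constant
rank and signature. Combining the blocks, we see that near $t_0$ the rank
condition persists and $\sgn G^TE-\sgn T$ is constant.

The rank condition can always be arranged. If $(G,P,Q)$ solves (\ref{system}),
so does $(G+\kappa E,P-\kappa B,Q)$. The symmetric matrix $G^TE+\kappa E^TE$
vanishes on $\ker E$, and $E^TE$ is positive definite on $\Reals^n/\ker E$.
At a given $t_0$, its rank therefore equals that of $E$ for all but finitely
many $\kappa$. Compactness of the parameter interval now gives the main
result.

\smallskip\noindent
{\it Result 1. Let $\gamma$ be any $C^1$ curve on $L$, and let $G$ be any
solution of (\ref{system}). Then $\gamma$ can be divided into finitely many
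closed arcs, with real constants $\kappa_j$, such that
$\rank(G^TE+\kappa_jE^TE)=\rank E$ throughout the $j$th arc. For every such
division,
\begin{equation}
m(\gamma)=\frac12\sum_j\Delta_j\sgn\big(G^TE+\kappa_jE^TE\big),
\label{main}
\end{equation}
where $\Delta_j$ is the change over the $j$th arc. In particular, two curves
with the same $E(t)$ and $B(t)$ have the same Maslov index, even if they belong
to different systems.}
\smallskip

The curve may touch the caustic to infinite order, meet it on a Cantor set, or
run inside it, and the corank may vary. If a definite prescription for $G$ is
wanted, note that the solutions of (\ref{system}) with $G$, $\dot G$, $P$, $Q$
square integrable form a nonempty closed affine subspace of a Hilbert space.
One may take its unique element of least norm.

In most applications there is no need to solve (\ref{system}). Let $\gamma$ be
smooth, and suppose either that $\det E$ vanishes to finite order at $t=0$, or
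that the system and the curve are real analytic. Form the Taylor coefficients
\begin{equation}
M_j=\frac1{j!}\frac{d^j}{dt^j}\bigg|_{t=0}
\begin{pmatrix}B&E\\E^T&0\end{pmatrix},
\label{Mj}
\end{equation}
with $M_j=0$ for $j<0$. If $\gamma$ is an orbit of one of the Hamiltonians
$H$, then $d/dt=\{\,\cdot\,,H\}$, so the entries of $M_j$ are multiples of
iterated brackets at the crossing. For $k\ge1$ let $s_k$ be the signature of a
block Hankel matrix of size $2nk$,
\begin{equation}
s_k=\sgn\big(M_{k-1-i-j}\big)_{0\le i,j\le k-1}.
\label{sk}
\end{equation}

To interpret $s_k$ we diagonalize $T$ near $t=0$. Factor out the highest power
of $t$ that divides all entries. After a constant congruence, the first
diagonal entry of the quotient is nonzero at $t=0$. Complete the square,
rescale, and repeat on the remaining block. In the finite-order case the
determinant of that block still has finite order, so the process continues to
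the end. In the analytic case it stops early only if the block is identically
zero. We obtain a smooth invertible $R(t)$ with
\[
R^TTR=\Lambda={\rm diag}(\eta_it^{k_i}),\qquad \eta_i\in\{1,-1,0\}.
\]

Write $[t^j]$ for the coefficient of $t^j$. The matrix in (\ref{sk})
represents the quadratic form $[t^{k-1}](u^TBu+2u^TEv)$, where $u$ and $v$ are
vector polynomials modulo $t^k$. Let $W$ be the subspace on which
$E^Tu\equiv0$, or equivalently $Tu\equiv0$, modulo $t^k$. A shift of $v$ by a
linear function of $u$ absorbs all terms of the first summand that involve a
complement of $W$. What remains is the form $[t^{k-1}]u^TBu$ on $W$, plus a
form of signature zero in the other variables.

On $W$, put $u=R\zeta$. By (\ref{evolve}) and $Tu\equiv0$,
\[
u^TBu\equiv u^T\dot Tu\equiv\zeta^T\dot\Lambda\zeta
=\sum_ik_i\eta_it^{k_i-1}\zeta_i^2\pmod{t^k}.
\]
The constraint $\Lambda\zeta\equiv0$ says exactly that $t^{k-k_i}$ divides
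$\zeta_i$ whenever $\eta_i\ne0$ and $k_i<k$. Such terms have order at least
$2k-k_i-1\ge k$, and the terms with $k_i>k$ also have order at least $k$. The
form on $W$ is therefore $k\sum_{k_i=k}\eta_i\zeta_i(0)^2$, and
$s_k=\sum_{k_i=k}\eta_i$. Thus the $s_k$ are the partial signatures of $T$ in
the sense of \cite{GPP}, obtained here without knowing $T$ or $F$. For small
$t\ne0$ we have $\sgn T(t)-\sgn T(0)=\sum_ks_k(\sgn t)^k$, which proves the
following.

\smallskip\noindent
{\it Result 2. Under either hypothesis, the arcs $[0,\delta]$ and
$[-\delta,0]$, for small $\delta>0$, have indices $\frac12\sum_ks_k$ and
$\frac12\sum_k(-1)^{k-1}s_k$. The index of the crossing is
\begin{equation}
m=s_1+s_3+s_5+\cdots .
\label{odd}
\end{equation}}
\smallskip

The sums end at or before $k=\sum_{\eta_i\ne0}k_i$, which is the order of
vanishing of $\det E$. If $\det E\equiv0$, this number is the least order among
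the largest minors of $E$ that are not identically zero. On an analytic curve
the rank of $E$ drops at only finitely many points, so Result~2 gives the
entire index.

The first term $s_1$ is the signature of $B$ on $\ker E^T$, the classical
crossing form. For a transversal crossing of corank one along an orbit of $H$,
(\ref{odd}) becomes
\begin{equation}
m=\sgn\sum_{ij}u_iu_j\{x_i,\{x_j,H\}\},
\label{simple}
\end{equation}
where $u$ is any nonzero left null vector of $E$. This agrees with the formula
of \cite{EHHL}, since (\ref{evolve}) gives $u^T\dot Ev=u^TBu$ when $Ev=0$ and
$u=Fv$.

The data in these results cannot be reduced in either of two natural ways.
First, in $\Reals^{2n}$ replace $H_j(x,p)$ by $-H_j(x,-p)$ and reflect the
curve by $p\to-p$. This preserves the $a_k$, the matrix $E$, and all repeated
brackets of $E$ with the $H_j$. It reverses the sign of $F$, and hence of $m$.
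So $B$ cannot be dropped. Second, along an orbit $s_k$ uses expressions with at
most $k+1$ bracket operations. For odd $k$, the Hamiltonians $H=\pm p^{k+1}-x$
have crossings of index $\pm1$ at the origin, where every expression with
between $1$ and $k$ bracket operations vanishes. So depth $k+1$ is necessary.

For examples we turn to angular momenta, with the bracket
$\{f,g\}=\sum_r\Jvec_r\cdot(\nabla_rf\times\nabla_rg)$. Write
$\Jvec_{rs}=\Jvec_r+\Jvec_s$, $\Avec_{rs}=\Jvec_r\times\Jvec_s$ and
$V_{rst}=\Jvec_r\cdot(\Jvec_s\times\Jvec_t)$. The function
$\Jvec_r\cdot\Jvec_s$ differs from $\frac12|\Jvec_{rs}|^2$ by a constant, and
it rotates $\Jvec_r$ and $\Jvec_s$ with angular velocity $\Jvec_{rs}$
\cite{KapovichMillson}. For the $6j$-symbol, $\sum_{r=1}^4\Jvec_r=0$, and we
take $x=\Jvec_1\cdot\Jvec_2$ and $H=\Jvec_2\cdot\Jvec_3$. Then $E=-V_{123}$ and
\[
B=\Jvec_3\cdot(\Jvec_{12}\times\Avec_{12})=-\Avec_{12}\cdot\Avec_{34}.
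\]
At a flat tetrahedron, (\ref{simple}) gives $m=\sgn\cos\phi_{12}$, where
$\phi_{12}$ is the dihedral angle at the edge $\Jvec_{12}$. This is the value
found in \cite{EHHL}.

For the $9j$-symbol, $\sum_{r=1}^5\Jvec_r=0$, and we take
$x=(\Jvec_1\cdot\Jvec_2,\Jvec_3\cdot\Jvec_4)$ and
$H=(\Jvec_1\cdot\Jvec_3,\Jvec_2\cdot\Jvec_4)$. We assume that the six triangles
of the two coupling schemes are nondegenerate. Along an orbit of $H_1$,
\[
E=\begin{pmatrix}V_{123}&-V_{124}\\V_{134}&-V_{234}\end{pmatrix},\qquad
B=\begin{pmatrix}
\Avec_{12}\cdot(\Avec_{13}+\Avec_{23})&\Avec_{12}\cdot\Avec_{34}\\
\Avec_{12}\cdot\Avec_{34}&-\Avec_{34}\cdot(\Avec_{13}+\Avec_{14})
\end{pmatrix}.
\]
The matrix $E$ appears in \cite{HaggardLittlejohn}, where it is also observed
that each invariant torus carries four flat configurations. At these $E=0$, so
the corank is two and the formula of \cite{EHHL} does not apply. Let $A_{rs}$
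and $A$ be the components of $\Avec_{rs}$ and $\Jvec_{12}\times\Jvec_{34}$
along a unit normal to the plane. The identity
$A_{12}A_{34}-A_{13}A_{24}+A_{14}A_{23}=0$ gives
$\det B=-A_{12}A_{34}A_{13}A\ne0$. Hence $T=tB+O(t^2)$, only $s_1=\sgn B$
contributes, and
\begin{equation}
m=\begin{cases}
0,&A_{12}A_{34}A_{13}A>0,\\
2\sgn\big[A_{12}(A_{13}+A_{23})\big],&A_{12}A_{34}A_{13}A<0.
\end{cases}
\end{equation}

We now ask when the index is an integral of brackets. Let $D=\det E$, let $C$
be the cofactor matrix of $E$, and let $\beta=\tr(C^TBC)$. Let
$\delta_\epsilon(y)=\epsilon^{-1}\delta_1(y/\epsilon)$, where $\delta_1$ is
even, continuous, compactly supported and of integral $1$.

\smallskip\noindent
{\it Result 3. If $\dim\ker E\le1$ along the $C^1$ curve $\gamma$, then
\begin{equation}
m(\gamma)=\lim_{\epsilon\to0}\int_\gamma
(\sgn\beta)\,\delta_\epsilon(D)\,|\dot D|\,dt .
\label{form}
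\end{equation}}
\smallskip

Both sides are additive, and both vanish on arcs where $D\ne0$, so we work near
a zero of $D$. There $T$ has one small eigenvalue $\lambda$, which is simple,
with unit eigenvector $u$. Also $D=c\lambda$, where $c$ is $C^1$ and nonzero.
Equation (\ref{evolve}) gives $\dot\lambda=u^TBu+O(\lambda)$. The cofactor
matrix of $T$ is a nonzero multiple of $uu^T$ up to $O(\lambda)$, and $C$ is
its product with the cofactor matrix of $F$. Thus
\[
\beta=c'\dot\lambda+O(\lambda),\qquad \dot D=c\dot\lambda+O(\lambda),
\]
with $c'$ continuous and positive. Where $|\dot\lambda|$ exceeds a sufficiently
large constant times $|\lambda|$, we have $(\sgn\beta)|\dot D|=(\sgn c)\dot D$.
Elsewhere both of these quantities are $O(D)$. The function
$D\,\delta_\epsilon(D)$ is uniformly bounded and tends to zero pointwise, so
the error has vanishing integral in the limit. The main term integrates to
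$\frac12(\sgn c)\Delta\sgn D=\frac12\Delta\sgn\lambda=m$ in the limit, which
proves (\ref{form}).

In one degree of freedom this covers every curve. In higher dimension the
restriction on the corank is unavoidable, even with deeper brackets and any
other regularization.

\smallskip\noindent
{\it Result 4. Let $n\ge2$. There is no family $\rho_\epsilon$ of locally
bounded Borel functions, each depending on finitely many iterated Poisson
brackets of the $x_i$ and $H_j$, such that
$\int_\gamma\rho_\epsilon\,dt\to m(\gamma)$ as $\epsilon\to0$ for all smooth
systems in $\Reals^{2n}$ and all orbit segments $\gamma$ of $H_1$ with
endpoints off the caustic.}
\smallskip

Suppose that such a family exists. We may take $n=2$, adjoining $H_i=p_i-x_i$
for $i>2$. The plan is to build different orbits from identical pieces, and to
show that the integrals over the pieces obey inconsistent relations. Given a
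constant invertible matrix $F$ and a smooth function $g(p)$, put
$H=F^T(\nabla g(p)-x)$. These Hamiltonians commute, $\{p_i,H_j\}=F_{ij}$, and
$T$ is the Hessian $g''$. The level set $H=0$ contains an orbit of $H_1$ with
$p=tFe_1$, where $e_1=(1,0)$.

By a polygon we mean a sequence of symmetric $2\times2$ matrices, together with
such an $F$, satisfying three conditions. Consecutive differences are
$\eta_jw_jw_j^T$, where $\eta_j=\pm1$ and the vector $w_j$ has first component
$w_{j1}\ne0$. Each $w_j$ obeys $F^Tw_j=\sigma_jw_j$ with $\sigma_j=\pm1$. The
initial vertex $E_{\rm in}$ makes $E_{\rm in}F^{-1}$ symmetric. We allow
finitely many infinite runs of steps, traversed in either direction, provided
that the $w_j$ lie on finitely many lines and decay geometrically in each run.

Assign to the steps consecutive time intervals $[t_j,t_j+\tau_j]$, with
$\tau_j=(1+\log^2|w_j|)^{-1}$. Fix a smooth function $\chi$ equal to $0$ on
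$(-\infty,0]$ and to $1$ on $[1,\infty)$, and define $g$ by
\begin{equation}
g''(p)=E_{\rm in}F^{-1}+\sum_j\eta_j\sigma_j\,
\chi\Big(\frac{\ell_j(p)-t_j}{\tau_j}\Big)w_jw_j^T,\qquad
\ell_j(p)=\frac{w_j\cdot p}{\sigma_jw_{j1}} .
\end{equation}
Each term of the sum is the Hessian of a function of $w_j\cdot p$. The sums
$\sum\tau_j$ and $\sum|w_j|^2\tau_j^{-r}$ converge for every $r$. So the total
time is finite, and $g''$ is smooth with bounded derivatives. On the orbit
$\ell_j=t$, and $E=g''F$ runs through the polygon.

During the $j$th step, all derivatives of the other terms vanish on the orbit.
For any function $q$ of one variable,
\[
\{x_i,q(\ell_j)\}=\sigma_j\,q'(\ell_j)\,w_{ji}/w_{j1},\qquad
\{q(\ell_j),H_i\}=q'(\ell_j)\,w_{ji}/w_{j1},
\]
and any two functions of $p$ commute. All iterated brackets during a step from
$E'$ to $E''$ therefore depend only on $E'$, $E''$, the sign $\sigma$, and the
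elapsed time. They have no further dependence on $F$. Let $I_\sigma(E',E'')$ be
the integral of $\rho_\epsilon$ over this step. For fixed $\epsilon$ it is
$O(\tau_j)$ along each run, so the sums below converge absolutely. Write
$\approx$ for equality up to terms that tend to zero with $\epsilon$. For every
polygon with invertible ends, the hypothesis says
\begin{equation}
\sum_{\rm steps}I_\sigma(E',E'')\approx\tfrac12\Delta\sgn(EF^{-1}).
\label{hyp}
\end{equation}

Three commuting operations map polygons to polygons and change the sign of the
right side of (\ref{hyp}): $F\to-F$, reversal of the order, and $E\to-E$.
Averaging $I_\sigma$ over the group they generate, with signs, preserves
(\ref{hyp}). We may thus assume that $I_\sigma=\sigma I$, with
\[
I(E',E'')=-I(E'',E')=-I(-E',-E'').
\]
Take a polygon from $0$ to an invertible matrix, and precede it by its negative
traversed backward. This doubles both sides of (\ref{hyp}), so (\ref{hyp})
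holds for the original polygon too. Comparing such polygons with and without an
initial sequence of loops based at $0$, we find that the sum over the loops is
$\approx0$.

Put $f(w)=I(0,ww^T)$ and $K(y,z)=I(yy^T,yy^T+zz^T)$. For independent vectors
$y,z$, define $F_{yz}$ by $F_{yz}^Ty=y$ and $F_{yz}^Tz=-z$. The polygon
$0\to yy^T\to yy^T+zz^T$ gives $f(y)+K(y,z)\approx1$ when $F=1$, and
$f(y)-K(y,z)\approx0$ when $F=F_{yz}$. Hence, for each fixed $w$ with
$w_1\ne0$,
\begin{equation}
f(w)\approx\tfrac12 .
\label{half}
\end{equation}

Next let $y'=(y+z)/\sqrt2$ and $z'=(y-z)/\sqrt2$, so that
$yy^T+zz^T=y'y'^T+z'z'^T=:S$, and suppose that all four vectors have nonzero
first components. The loop $0\to yy^T\to S\to zz^T\to0$ with $F=F_{yz}$ has sum
\[
N(y,z)=f(y)+f(z)-K(y,z)-K(z,y),
\]
and the same loop for the primed vectors has sum $N(y',z')$. With $F=1$, the
loops $0\to yy^T\to S\to y'y'^T\to0$ and $0\to zz^T\to S\to z'z'^T\to0$ have
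sums
\[
f(y)+K(y,z)-K(y',z')-f(y'),\qquad f(z)+K(z,y)-K(z',y')-f(z').
\]
Adding these two to $N(y,z)-N(y',z')$ gives exactly
$2[f(y)+f(z)-f(y')-f(z')]$.

Rescaling $y$ and $z$ by $2^{-j}$ does not change the matrix $F$ of any of the
four loops. For each loop we may therefore join the rescaled copies,
$j=0,1,2,\ldots$, into one infinite run, whose sum is $\approx0$. With
$\Phi(w)=\sum_{j\ge0}f(2^{-j}w)$ we obtain
$\Phi(y)+\Phi(z)\approx\Phi(y')+\Phi(z')$, or, after rescaling,
\begin{equation}
\Phi(y+z)+\Phi(y-z)\approx\Phi(\sqrt2\,y)+\Phi(\sqrt2\,z).
\label{parallelogram}
\end{equation}
This is a form of the parallelogram law, which characterizes quadratic
functions \cite{JordanVonNeumann}. But $\Phi(2w)-\Phi(w)=f(2w)\approx\frac12$,
so $\Phi$ grows like a logarithm.

To make the conflict explicit, take $y=(1,0)$ and $z=(3,1)$; then all vectors
used below have nonzero first components. Apply (\ref{parallelogram}) to the
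pairs $(z+y,y)$ and $(z-y,y)$, and add. Simplify by using
(\ref{parallelogram}) for the pairs $(z,2y)$ and $(\sqrt2\,z,\sqrt2\,y)$. The
result is
\[
\Phi(2z)-\Phi(\sqrt2\,z)-2\Phi(z)\approx
\Phi(2\sqrt2\,y)-\Phi(2y)-2\Phi(\sqrt2\,y).
\]
The same relation holds with $2z$ in place of $z$, and its right side is
unchanged. Subtraction gives $f(4z)-f(2\sqrt2\,z)-2f(2z)\approx0$. By
(\ref{half}) the left side tends to $-1$. This contradiction proves Result~4.

The formulas (\ref{main}), (\ref{odd}) and (\ref{form}) are built from Poisson
brackets, so they take the same form in all canonical coordinates and apply
directly on reduced phase spaces. Together with Result~4 they show that two
matrices of brackets always determine the Maslov index, although in general not
through a pointwise integral. The obstruction uses smooth systems that are not
analytic. For analytic systems, which include the $3nj$-symbols, the finite
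formula (\ref{odd}) handles every crossing of an analytic curve.

\begin{thebibliography}{99}

\bibitem{MaslovFedoriuk}
V.~P.~Maslov and M.~V.~Fedoriuk, {\em Semi-Classical Approximation in Quantum
Mechanics}, Reidel (Boston, 1981).

\bibitem{Arnold}
V.~I.~Arnold, {\em Funct. Anal. Appl.} {\bf 1} (1967) 1.

\bibitem{Gutzwiller}
M.~C.~Gutzwiller, {\em Chaos in Classical and Quantum Mechanics},
Springer-Verlag (New York, 1990).

\bibitem{PonzanoRegge}
G.~Ponzano and T.~Regge, in {\em Spectroscopic and Group Theoretical Methods in
Physics}, ed. F.~Bloch et al., North-Holland (Amsterdam, 1968).

\bibitem{HaggardLittlejohn}
H.~M.~Haggard and R.~G.~Littlejohn, {\em Class. Quantum Grav.} {\bf 27} (2010)
135010; arXiv:0912.5384.

\bibitem{EHHL}
I.~Esterlis, H.~M.~Haggard, A.~Hedeman and R.~G.~Littlejohn,
{\em Europhys. Lett.} {\bf 106} (2014) 50002; arXiv:1402.0786.

\bibitem{RobbinSalamon}
J.~Robbin and D.~Salamon, {\em Topology} {\bf 32} (1993) 827.

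\bibitem{GPP}
R.~Giamb\`o, P.~Piccione and A.~Portaluri, {\em C. R. Math. Acad. Sci. Paris}
{\bf 338} (2004) 397; arXiv:math/0306187.

\bibitem{FarberLevine}
M.~Farber and J.~Levine, {\em Math. Z.} {\bf 223} (1996) 197.

\bibitem{BJP}
M.~Beck, J.~Jaquette and H.~Pieper, arXiv:2403.04003.

\bibitem{CurranMarangell}
M.~Curran and R.~Marangell, arXiv:2411.16903.

\bibitem{ESS}
J.~Elyseeva, P.~\v Sepitka and R.~\v Simon Hilscher, arXiv:2107.01928.

\bibitem{CappellMiller}
S.~E.~Cappell and E.~Y.~Miller, arXiv:2609.03061.

\bibitem{Duistermaat}
J.~J.~Duistermaat, {\em Adv. Math.} {\bf 21} (1976) 173.

\bibitem{Bakker}
P.~M.~Bakker, {\em Geophys. J. Int.} {\bf 134} (1998) 515.

\bibitem{KapovichMillson}
M.~Kapovich and J.~Millson, {\em J. Diff. Geom.} {\bf 44} (1996) 479.

\bibitem{JordanVonNeumann}
P.~Jordan and J.~von Neumann, {\em Ann. Math.} {\bf 36} (1935) 719.

\end{thebibliography}
\end{document}
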